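# A short proof of simultaneous linearization for parabolic self-maps of zero hyperbolic step

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be a parabolic self-map of the unit disc of zero hyperbolic step, with Koenigs function $h$. Contreras, Díaz-Madrigal and Gumenyuk proved that a self-map $\psi\ne\mathrm{id}$ commutes with $\varphi$ if and only if it has the same Denjoy–Wolff point and $h\circ\psi-h$ is constant. We give a short proof from the definition of $h$ and textbook theorems. The key observation is that, for commuting $\psi$, the function $h\circ\psi-h$ descends to an entire function that omits the negative integers.

## 1. The theorem

All self-maps are holomorphic, and $\varphi^n$ denotes the $n$-th iterate. Let $\varphi$ be a self-map of the unit disc $\mathbb D$ without fixed points. Its iterates converge to a boundary point, the *Denjoy–Wolff point*. The map has *zero hyperbolic step* if, for every $z$, the hyperbolic distance from $\varphi^n(z)$ to $\varphi^{n+1}(z)$ tends to $0$. Such a map is necessarily parabolic.

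The *Koenigs function* of such a map is, by definition, the holomorphic function $h:\mathbb D\to\mathbb C$ with the following properties.

* **(K1)** $h\circ\varphi=h+1$.
* **(K2)** $\bigcup_{n\ge0}\,(h(\mathbb D)-n)=\mathbb C$.
* **(K3)** $h$ is injective on a domain $V$ such that $\varphi(V)\subset V$ and every $\varphi$-orbit enters $V$.

It exists and is unique up to an additive constant, which plays no role here. This goes back to Baker and Pommerenke [2] and Cowen [7]; see [1, Theorem 4.6.8 and Corollary 4.6.12].

**Theorem** (Contreras, Díaz-Madrigal and Gumenyuk [5, Theorem 4.1]). *Let $\varphi$ be a parabolic self-map of $\mathbb D$ of zero hyperbolic step, with Koenigs function $h$. For a self-map $\psi\neq\mathrm{id}$ of $\mathbb D$, the following are equivalent:*

*(i) $\psi\circ\varphi=\varphi\circ\psi$;*

*(ii) $\psi$ has the same Denjoy–Wolff point as $\varphi$, and $h\circ\psi=h+c$ for some $c\in\mathbb C$.*

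### Previous work

The equation in (ii) says that $\psi$ is a *pseudo-iterate* of $\varphi$ in the sense of Cowen [8], who showed that commuting maps are pseudo-iterates of their composition. That (i) forces a common Denjoy–Wolff point is a case of Behan's theorem [3]. The equivalence was known under additional hypotheses, such as non-tangential convergence of orbits (Gentili and Vlacci [9], Bisi and Gentili [4]). Gentili and Vlacci asked whether that hypothesis can be removed.

The theorem answers this question for zero step. The only earlier proof I know is the one in [5]; the 2026 sequel [6] quotes the result from there. That proof uses:

1. a theorem of Contreras, Díaz-Madrigal and Pommerenke on the sets where a parabolic map has small hyperbolic displacement (simple connectivity, isogonality, and univalence of the map and its Koenigs function), applied to both $\varphi$ and $\psi$;
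2. their uniqueness theorem for Abel's equation, applied twice;
3. Behan's theorem, and Cowen's theorem that $\psi$ is again parabolic;
4. a reduction to univalent $\varphi$ by a Riemann map, with a computation of the holomorphic model of the reduced map.

### What is new

The proof in Section 2 needs none of these four ingredients, and it uses nothing about $h$ beyond (K1)–(K3). In particular, it does not have to establish any univalence property of $\psi$, which is the main work in [5].

The new idea is Step 1 below. If $h\circ\psi-h$ took a negative integer value, then $\psi$ would run a $\varphi$-orbit backwards. The Schwarz–Pick lemma forbids this when the steps of the orbit tend to $0$. Picard's little theorem then shows that $h\circ\psi-h$ is constant.

The remaining ideas are familiar. Passing from a commuting map to a function on the model plane is standard in the theory begun in [7, 8]. Step 2 ends with the usual proof of Julia's lemma. Step 3 uses injectivity in an angle, as does [5, Section 3], but needs it only for an iterate of $\varphi$ and not for $h$.

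Section 3 derives the structure of the centralizer. Section 4 shows that Picard's theorem can also be avoided.

## 2. Proof of the theorem

Conjugating by a Möbius map, we replace $\mathbb D$ by $\mathbb H=\{\operatorname{Re}z>0\}$ and put the Denjoy–Wolff point of $\varphi$ at $\infty$. The pseudo-hyperbolic distance on $\mathbb H$ is given by
$$
\delta(z,w)=\frac{|z-w|}{|z+\bar w|},\qquad 1-\delta(z,w)^2=\frac{4\operatorname{Re}z\,\operatorname{Re}w}{|z+\bar w|^2}.
$$
Let $\mathcal S$ be the set of self-maps $f$ of $\mathbb H$ with $\operatorname{Re}f(z)\ge\operatorname{Re}z$ for all $z$. It is closed under composition.

Besides the Schwarz–Pick lemma and Picard's little theorem (an entire function omitting two values is constant), we use two classical facts; see [1].

* **Wolff's lemma.** A self-map $f\ne\mathrm{id}$ has Denjoy–Wolff point $\infty$ if and only if $f\in\mathcal S$.
* **The Julia–Wolff–Carathéodory theorem.** For $f\in\mathcal S$ there is $\lambda_f\in[1,\infty)$ such that $f(z)/z\to\lambda_f$ and $f'(z)\to\lambda_f$ as $z\to\infty$ in the sector $|\arg z|\le\pi/4$.

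We first record two immediate consequences of the definition of $h$. The first is
$$
h(a)=h(b)\quad\Longrightarrow\quad\varphi^n(a)=\varphi^n(b)\ \text{ for all large }n. \tag{1}
$$
Indeed, for large $n$ both points lie in $V$, and they have the same image under $h$.

Second, the open sets $\Omega_n=h(V)-n$ increase, because $h(V)+1=h(\varphi(V))\subset h(V)$. They cover $\mathbb C$ by (K2), because $h(z)-m=h(\varphi^n(z))-n-m$ lies in $\Omega_{n+m}$ for large $n$. So each bounded set lies in $\Omega_n$ for all large $n$. Define
$$
\sigma_n:\Omega_n\to V,\qquad \sigma_n(w)=(h|_V)^{-1}(w+n).
$$
By (K1) and (K3),
$$
\sigma_{n+1}=\varphi\circ\sigma_n\ \text{ on }\Omega_n,\qquad \sigma_n(h(z))=\varphi^n(z)\ \text{ whenever }\varphi^n(z)\in V. \tag{2}
$$

**Step 1.** *If $\psi$ commutes with $\varphi$, then $u=h\circ\psi-h$ is a constant $c$.*

We claim that $u$ omits the negative integers. Suppose that $u(a)=-k$ for an integer $k\ge1$, and put $a_n=\varphi^n(a)$. Then $h(\psi(a_k))=h(\psi(a))+k=h(a)$. By (1) there is $N$ such that
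$$
\psi(a_{n+k})=a_n\qquad(n\ge N).
$$
By the Schwarz–Pick lemma, the steps $s_n=\delta(a_n,a_{n+1})$ satisfy
$$
s_N\le s_{N+k}\le s_{N+2k}\le\cdots .
$$
But $s_N>0$, since $\varphi$ has no fixed point, and $s_n\to0$. This contradiction proves the claim.

Commutativity and (K1) give $u\circ\varphi=u$. By (2), $u\circ\sigma_{n+1}=u\circ\sigma_n$ on $\Omega_n$. So the functions $u\circ\sigma_n$ glue to an entire function $U$, and $U\circ h=u$ by (2). Since $U$ omits $-1$ and $-2$, it is constant by Picard's theorem. Hence so is $u$. ∎

**Step 2.** *If $\psi$ commutes with $\varphi$, then $\psi\in\mathcal S$.*

Fix $a\in\mathbb H$, and put $a_n=\varphi^n(a)$ and $b_n=\psi(a_n)=\varphi^n(\psi(a))$. Then $a_n\to\infty$.

Let $R>|c|$. For large $n$, the map $\zeta\mapsto\sigma_n(h(a)+R\zeta)$ sends $\mathbb D$ into $\mathbb H$. By (2), it takes $0$ to $a_n$ and $c/R$ to $b_n$. Thus $\delta(a_n,b_n)\le|c|/R$ by the Schwarz–Pick lemma. As $R$ is arbitrary, $\delta(a_n,b_n)\to0$.

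Since $|a_n+\bar b_n|\le2\operatorname{Re}a_n+|a_n-b_n|$, it follows that $b_n-a_n=o(\operatorname{Re}a_n)$. For any $z\in\mathbb H$, the inequality $\delta(\psi(z),b_n)\le\delta(z,a_n)$ can be rewritten as
$$
\frac{\operatorname{Re}\psi(z)}{\operatorname{Re}z}\ \ge\ \frac{\operatorname{Re}a_n}{\operatorname{Re}b_n}\left|\frac{\psi(z)+\bar b_n}{z+\bar a_n}\right|^2 .
$$
The right-hand side tends to $1$. ∎

**Step 3.** *If $f,g\in\mathcal S$ and $h\circ f=h\circ g$, then $f=g$.*

By (1), the sets $\{z:\varphi^n(f(z))=\varphi^n(g(z))\}$, $n\geq1$, cover $\mathbb H$. One of them is uncountable. By the identity theorem, $F\circ f=F\circ g$ for some iterate $F=\varphi^n\in\mathcal S$.

As $x\to+\infty$ along the real axis, $f(x)/x\to\lambda_f$ and $g(x)/x\to\lambda_g$. So the segment from $g(x)$ to $f(x)$ tends to $\infty$ inside the sector $|\arg z|\le\pi/4$. Integrating $F'$ along it gives
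$$
0=F(f(x))-F(g(x))=(f(x)-g(x))\,(\lambda_F+o(1)).
$$
Thus $f(x)=g(x)$ for all large $x$, and so $f=g$. ∎

**Conclusion.** Steps 1 and 2, with Wolff's lemma, show that (i) implies (ii). Conversely, assume (ii). Then $\varphi\circ\psi$ and $\psi\circ\varphi$ belong to $\mathcal S$, and
$$
h\circ\varphi\circ\psi=h+c+1=h\circ\psi\circ\varphi .
$$
Step 3 gives (i). The theorem is proved. ∎

## 3. The centralizer

Let $Z$ be the semigroup of all self-maps commuting with $\varphi$, with the topology of locally uniform convergence. For $\psi\in Z$, let $c_\psi$ be the constant $h\circ\psi-h$.

The following statements are from [5, Theorems 4.4, 4.5 and 4.8]. Part (b) is slightly stronger than the version there, which requires $W$ to be a simply connected, absorbing, $\psi$-invariant domain.

**Corollary.**

*(a) The map $\psi\mapsto c_\psi$ is an injective homomorphism from $Z$ to $(\mathbb C,+)$. In particular, $Z$ is commutative.*

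*(b) If $\varphi$ is injective on a set $W$ with $\varphi(W)\subset W$, then every $\psi\in Z$ is injective on $W$. In particular, if $\varphi$ is univalent, so is every $\psi\in Z$.*

*(c) The map $\psi\mapsto c_\psi$ is a homeomorphism onto a closed subset of $\mathbb C$.*

*(d) If $\mathrm{id}$ is not isolated in $Z$, then $\varphi$ is univalent and $Z$ contains a non-trivial continuous one-parameter semigroup.*

*Proof.* (a) Additivity is immediate from $h\circ\psi=h+c_\psi$. Injectivity follows from Steps 2 and 3.

(b) All iterates of $\varphi$ are injective on $W$. By (1), so is $h$. Hence $h\circ\psi=h+c_\psi$ is injective on $W$, and therefore so is $\psi$.

(c) The formula $c_\psi=h(\psi(1))-h(1)$ shows continuity. It remains to prove that if $\psi_j\in Z$ and $c_j=c_{\psi_j}\to c\in\mathbb C$, then $(\psi_j)$ converges in $Z$.

Put $\sigma=(h|_V)^{-1}$ and $R=\sup_j|c_j|$. Choose $N$ with $\{|w|\le R+1\}\subset\Omega_N$. Then $t+\zeta\in h(V)$ for all real $t\ge N$ and all $|\zeta|\le R$.

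Fix $j$. The functions $\psi_j(\sigma(t))$ and $\sigma(t+c_j)$ are real-analytic on $[N,\infty)$ and have the same image $t+c_j$ under $h$. So they agree on the relatively open set where $\psi_j(\sigma(t))\in V$. This set is non-empty, because $\psi_j(\sigma(N+n))=\varphi^n(\psi_j(\sigma(N)))\in V$ for large $n$. Hence the two functions agree on all of $[N,\infty)$.

In particular, $\psi_j(\sigma(N))\to\sigma(N+c)\in\mathbb H$. By Montel's theorem, every subsequence of $(\psi_j)$ has a further subsequence converging to a self-map $\psi$ of $\mathbb H$. Any such limit lies in $Z$ and has $c_\psi=c$. By (a) the limit is unique, so the whole sequence converges.

(d) Let $\psi_j\to\mathrm{id}$ with $\psi_j\in Z\setminus\{\mathrm{id}\}$. Then $c_j=c_{\psi_j}\to0$, and $c_j\neq0$ by (a), so $\psi_j$ has no fixed point. Passing to a subsequence, assume that $|c_j|/c_j\to\omega$. By Step 2,
$$
\frac{|c_j|}{c_j}\cdot\frac{h(\psi_j(z))-h(z)}{\psi_j(z)-z}=\frac{|c_j|}{\psi_j(z)-z}
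$$
has non-negative real part. Letting $j\to\infty$ gives $\operatorname{Re}(\omega h')\ge0$ on $\mathbb H$.

By the open mapping theorem, either $h'$ is a non-zero constant or $\operatorname{Re}(\omega h')>0$ everywhere. In both cases $h'$ has non-zero mean on every segment, so $h$ is injective (the Noshiro–Warschawski argument). By (K1), $\varphi$ is injective.

Finally, as in [5], $\lfloor t/|c_j|\rfloor\,c_j\to t\bar\omega$ for each $t\ge0$. By (a) and (c), there is a unique $\phi_t\in Z$ with $c_{\phi_t}=t\bar\omega$, and $(\phi_t)_{t\ge0}$ is a non-trivial continuous semigroup. ∎

## 4. Two remarks on Step 1

Neither remark is needed for the proofs above.

**Avoiding Picard's theorem.** Koebe's distortion theorem and Liouville's theorem can be used instead. Construct $U$ as in Step 1, which needs only $u\circ\varphi=u$, and put $G(w)=w+U(w)$.

Fix $w\in\mathbb C$. For large $n$ the points $\psi(\sigma_n(w))$ form a $\varphi$-orbit, so they eventually lie in $V$. Since $h\circ\psi\circ\sigma_n=G+n$, we then have $\psi\circ\sigma_n=\sigma_n\circ G$ near $w$. The Schwarz–Pick inequality $|\psi'(z)|\le\operatorname{Re}\psi(z)/\operatorname{Re}z$ gives
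$$
|G'(w)|\le\frac{|\sigma_n'(w)|}{|\sigma_n'(G(w))|}\cdot\frac{\operatorname{Re}\sigma_n(G(w))}{\operatorname{Re}\sigma_n(w)}.
$$
Let $R>|U(w)|$ and $r=|U(w)|/R$. For large $n$, $\sigma_n$ is univalent with positive real part on the disc of radius $R$ about $w$. Koebe's theorem bounds the first factor by $(1+r)^3/(1-r)$. Harnack's inequality bounds the second by $(1+r)/(1-r)$.

Letting $R\to\infty$ gives $|G'(w)|\le1$. By Liouville's theorem, $U$ is affine. Since $U(h+1)=u\circ\varphi=u=U(h)$, it is constant.

**Other surfaces.** Step 1 uses neither the boundary nor simple connectivity. Let $\varphi$ be a self-map of any hyperbolic Riemann surface $X$, and let a holomorphic $h:X\to\mathbb C$ satisfy (K1)–(K3) with $X$ in place of $\mathbb D$. Then $h\circ\psi-h$ is constant for every self-map $\psi$ of $X$ commuting with $\varphi$.

Indeed, $\varphi$ has no fixed point by (K1). For $R>1$ and large $n$, the map $\zeta\mapsto\sigma_n(h(a)+R\zeta)$ from $\mathbb D$ to $X$ takes $0$ and $1/R$ to $\varphi^n(a)$ and $\varphi^{n+1}(a)$. So $\varphi$ has zero step, by the Schwarz–Pick lemma. Step 1 now applies word for word, with the hyperbolic distance of $X$ in place of $\delta$.
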